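# A short proof of the Massaneda–Pridhnani theorems on volume fluctuations in the unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massaneda and Pridhnani found an exact formula for the variance of the volume, inside a ball, of the zero set of the hyperbolic Gaussian analytic function in $\mathbb C^n$. From it they deduced the asymptotics for large intensity and for large radius. We give short proofs of all these results, with the same constants. The volume is a spherical mean of a ratio of Gaussian variables, and one linear regression gives its variance. After an affine change of variable, the asymptotics follow from monotone or dominated convergence. The large-intensity formula is obtained in a wider range than before.

## 1. Statements

Fix $n\ge2$. Let $\mathbb B$ be the unit ball of $\mathbb C^n$, let $\mathbb D$ be the unit disc, and let $m$ be planar Lebesgue measure. For $L>0$, the hyperbolic Gaussian analytic function is

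$$f(z)=\sum_\alpha a_\alpha\Big(\frac{\Gamma(L+|\alpha|)}{\alpha!\,\Gamma(L)}\Big)^{1/2}z^\alpha,\qquad z\in\mathbb B,$$

where the $a_\alpha$ are independent standard complex Gaussians. Its covariance is

$$\mathbb E\,f(z)\overline{f(z')}=(1-\langle z,z'\rangle)^{-L}.$$

Write $dd^c=\frac i{2\pi}\partial\bar\partial$, $\beta=dd^c|z|^2$ and $\omega=-dd^c\log(1-|z|^2)$. For $0<r<1$, the Euclidean and invariant volumes of the zero divisor $Z_f$ in $r\mathbb B$ are

$$E_L(r)=\int_{Z_f\cap r\mathbb B}\frac{\beta^{n-1}}{(n-1)!},\qquad I_L(r)=\int_{Z_f\cap r\mathbb B}\frac{\omega^{n-1}}{(n-1)!}.$$

**Theorem 1.** For all $L>0$ and $0<r<1$,

$$\operatorname{Var}E_L(r)=\frac{r^{4n}L^2(1-r^2)^{2L-2}}{(n-1)!\,(n-2)!}\int_{\mathbb D}\frac{(1-|w|^2)^{n-2}}{|1-r^2w|^{2L}-(1-r^2)^{2L}}\,\frac{|1-w|^2}{|1-r^2w|^2}\,\frac{dm(w)}\pi,$$

and $\operatorname{Var}I_L(r)=(1-r^2)^{2-2n}\operatorname{Var}E_L(r)$.

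**Theorem 2.** As $Lr^2\to\infty$, with $r\in(0,1)$ fixed or varying,

$$\operatorname{Var}I_L(r)\sim\frac{\zeta(n+\frac12)}{4\sqrt\pi\,(n-1)!}\,\frac{r^{2n-1}}{(1-r^2)^n}\,L^{3/2-n}.$$

**Theorem 3.** Fix $L>0$ and let $r\to1^-$.

(a) If $L<n/2$, then

$$\operatorname{Var}I_L(r)\sim\frac{L^2\,2^{n-1}}{\sqrt\pi\,4^L(n-1)!}\,\frac{\Gamma(\frac n2-L)\,\Gamma(\frac{n+1}2-L)}{\Gamma(n-L)^2}\,\frac1{(1-r^2)^{2(n-L)}}.$$

(b) If $L=n/2$, then

$$\operatorname{Var}I_L(r)\sim\frac{(n/2)^2}{(n-1)!\,\Gamma(\frac n2)^2}\,\frac1{(1-r^2)^n}\log\frac1{1-r^2}.$$

(c) If $L>n/2$, then

$$\operatorname{Var}I_L(r)\sim\frac{L^2}{4\sqrt\pi\,(n-1)!\,(1-r^2)^n}\sum_{k=1}^\infty\frac{\Gamma(Lk-\frac n2)\,\Gamma(Lk-\frac{n-1}2)}{\Gamma(Lk+1)^2}\Big(Lk+\frac{n(n-1)}2\Big).$$

## 2. Earlier work and what is new

These are Theorems 1–3 of Massaneda and Pridhnani [MP], where Theorem 2 is stated for fixed $r$. They extend results of Buckley [B] for $n=1$. Shiffman and Zelditch [SZ] proved the analogue of Theorem 2 on compact Kähler manifolds, and [MP] notes that their method also gives Theorem 2 for fixed $r$. I know of no proof of Theorems 1 and 3 other than that of [MP].

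That proof starts from the bipotential formula of [SZ], which expresses the variance through derivatives of a dilogarithm. It splits the resulting differential form into four parts and integrates each in coordinates on the sphere. A further coordinate computation treats $\omega$. The asymptotics come from a double integral with an arccosine as one limit, through localisation, expansions and alternating binomial sums.

The proof here is new in the following respects.

* **The exact formula uses no bipotential and no coordinates on the sphere.** Both volumes are deterministic multiples of one scalar spherical mean (Lemma 4), whose variance is computed directly (Lemma 5).
* **One integral, (7) below, gives all four asymptotic regimes.** In each regime we pass to the limit under the integral sign, which gives the order and the constant together.
* **Theorem 2 holds whenever $Lr^2\to\infty$.** In particular it is uniform as $r\to1$. Such uniformity was known for $n=1$ [B, Theorem 2(a)]. For $n\ge2$, [MP] shows that the two iterated limits agree.

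The ingredients have precedents. Lemma 4 is a differentiated form of the classical Jensen formula in several variables. The identity in Lemma 5 is stated by Buckley and Feldheim [BF, Lemma 3.1(b)], who trace it to an exercise of Kahane [K] and omit the proof. Geometric series and beta integrals are also used to evaluate the constants in [B] and [MP].

Both lemmas are proved in full below. Beyond calculus and measure theory, we use only the following standard facts. Here $\sigma$ is the uniform probability measure on $S=\partial\mathbb B$.

1. The Poincaré–Lelong formula: $dd^c\log|g|^2=[Z_g]$ for holomorphic $g\not\equiv0$.
2. Jointly complex Gaussian variables, always taken centred and circularly symmetric, satisfy $\mathbb E[UV]=0$. Orthogonal families of them are independent.
3. Under $\sigma\times\sigma$, the variable $w=\langle\xi,\eta\rangle$ has density $\frac{n-1}\pi(1-|w|^2)^{n-2}$ on $\mathbb D$ [R, §1.4.5].
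4. Euler's beta integral $B(p,q)=\Gamma(p)\Gamma(q)/\Gamma(p+q)$, and the duplication formula $\sqrt\pi\,\Gamma(2p)=2^{2p-1}\Gamma(p)\Gamma(p+\frac12)$.

Throughout, $t=r^2$ and $R=\sum_j z_j\,\partial/\partial z_j$.

## 3. The exact formula

**Lemma 4.** Let $g$ be holomorphic in $\mathbb B$. Suppose that $g(r\xi)\ne0$ for almost every $\xi\in S$ and that the integral

$$N=\int_S\frac{Rg}{g}(r\xi)\,d\sigma(\xi)$$

converges absolutely. Then

$$t^{n-1}N=\int_{Z_g\cap r\mathbb B}\beta^{n-1}=(1-t)^{n-1}\int_{Z_g\cap r\mathbb B}\omega^{n-1}.$$

In particular, $N$ is real.

*Proof.* We first show that, for smooth $u$,

$$t^{n-1}\int_SRu(r\xi)\,d\sigma(\xi)=\int_{r\mathbb B}dd^cu\wedge\beta^{n-1}=(1-t)^{n-1}\int_{r\mathbb B}dd^cu\wedge\omega^{n-1}.\tag{1}$$

We have $2Ru(r\xi)=r\,\partial_r u(r\xi)-i\,\partial_\phi u(re^{i\phi}\xi)|_{\phi=0}$, and the last term has mean zero by rotation invariance. So the first member of (1) is $\frac12r^{2n-1}\int_S\partial_ru(r\xi)\,d\sigma$. This equals the second member by the divergence theorem, because $dd^cu\wedge\beta^{n-1}=\frac{\Delta u}{4n}\beta^n$ and $\beta^n$ is Lebesgue measure normalised to give $\mathbb B$ mass one.

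The forms

$$\beta=d\Big(\frac i{2\pi}\bar\partial|z|^2\Big),\qquad(1-t)\,\omega=d\Big(\frac{1-t}{1-|z|^2}\,\frac i{2\pi}\bar\partial|z|^2\Big)$$

have the same pull-back to the sphere $|z|^2=t$. For $\gamma=\beta$ or $\omega$ we have $dd^cu\wedge\gamma^{n-1}=d(\frac i{2\pi}\bar\partial u\wedge\gamma^{n-1})$. Stokes' theorem therefore gives the second equality in (1).

Now take the plurisubharmonic function $u=\log(|g|^2+\delta)$ and let $\delta\downarrow0$. The function $Ru=\bar g\,Rg/(|g|^2+\delta)$ is dominated by $|Rg/g|$, so its spherical mean tends to $N$. By Poincaré–Lelong, the positive measures $dd^cu\wedge\gamma^{n-1}$ converge weakly to $[Z_g]\wedge\gamma^{n-1}$.

This limit gives no mass to $rS$. Indeed, on each component of the regular part of $Z_g$, the function $|z|^2-t$ is real analytic and strictly plurisubharmonic. It is thus nonconstant and vanishes only on a null set. Hence the masses of $r\mathbb B$ converge, and (1) gives the lemma. ∎

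**Lemma 5.** Let $X,Y,U,V$ be jointly complex Gaussian, with

$$\mathbb E|X|^2=\mathbb E|Y|^2=1,\qquad\mathbb E[U\bar X]=\mathbb E[V\bar Y]=0.$$

Suppose that $\rho=\mathbb E[X\bar Y]$ satisfies $|\rho|<1$. Then, with an absolute constant $C$,

$$\mathbb E\Big|\frac{UV}{XY}\Big|\le\frac{C\,\|U\|_2\|V\|_2}{\sqrt{1-|\rho|^2}},\qquad\mathbb E\,\frac{UV}{XY}=\frac{\mathbb E[U\bar Y]\;\mathbb E[V\bar X]}{1-|\rho|^2}.$$

*Proof.* Write $Y=\bar\rho X+\sqrt{1-|\rho|^2}\,W$, with $W$ standard and independent of $X$. Since $W$ has a bounded density in the plane, $\sup_{c\in\mathbb C}\mathbb E|c+W|^{-3/2}<\infty$. Conditioning on $X$ gives

$$\|1/(XY)\|_{3/2}\le C(1-|\rho|^2)^{-1/2}.$$

Hölder's inequality with exponents $6,6,\frac32$ proves the bound. The same representation gives $\mathbb E[Y/X]=\bar\rho$, and by symmetry $\mathbb E[X/Y]=\rho$.

Put $a=\mathbb E[U\bar Y]/(1-|\rho|^2)$ and $b=\mathbb E[V\bar X]/(1-|\rho|^2)$, and write

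$$U=a(Y-\bar\rho X)+U_0,\qquad V=b(X-\rho Y)+V_0.$$

The pair $(U_0,V_0)$ is orthogonal to $(X,Y)$, hence independent of it. Also $\mathbb EU_0=\mathbb EV_0=\mathbb E[U_0V_0]=0$. All terms containing $U_0$ or $V_0$ therefore have mean zero, and

$$\mathbb E\,\frac{UV}{XY}=ab\;\mathbb E\Big[1+|\rho|^2-\rho\frac YX-\bar\rho\frac XY\Big]=ab\,(1-|\rho|^2).\qquad∎$$

**Proof of Theorem 1.** Put $\mu=Lt/(1-t)$. For $\xi\in S$, set

$$X_\xi=(1-t)^{L/2}f(r\xi),\qquad U_\xi=(1-t)^{L/2}(Rf-\mu f)(r\xi).$$

With $w=\langle\xi,\eta\rangle$, the covariance kernel and its derivative give

$$\mathbb E[X_\xi\bar X_\eta]=\rho(w):=\Big(\frac{1-t}{1-tw}\Big)^L,\tag{2}$$

$$\mathbb E[U_\xi\bar X_\eta]=w\rho'(w)-\mu\rho(w)=-\mu\,\rho(w)\,\frac{1-w}{1-tw}.\tag{3}$$

At $w=1$, (3) shows that $U_\xi$ is independent of $X_\xi$. Thus $U_\xi/X_\xi$ is integrable with mean zero, and its law does not depend on $\xi$. By Fubini's theorem, Lemma 4 applies almost surely to $g=f$. It gives

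$$E_L(r)=(1-t)^{n-1}I_L(r)=\frac{t^{n-1}N}{(n-1)!},\qquad N=\mu+\int_S\frac{U_\xi}{X_\xi}\,d\sigma(\xi).\tag{4}$$

This already proves the second assertion of the theorem.

Since $N$ is real with mean $\mu$, its variance is $\mathbb E(N-\mu)^2$, with no complex conjugate needed. Exchanging $\xi$ and $\eta$ conjugates (3), so Lemma 5 yields

$$\operatorname{Var}N=\iint_{S\times S}\mathbb E\,\frac{U_\xi U_\eta}{X_\xi X_\eta}\,d\sigma\,d\sigma=\frac{n-1}\pi\int_{\mathbb D}\frac{|w\rho'(w)-\mu\rho(w)|^2}{1-|\rho(w)|^2}\,(1-|w|^2)^{n-2}\,dm(w).\tag{5}$$

To justify exchanging expectation and integration, write $\rho(w)=\sum_k p_kw^k$, where $p_k\ge0$, $\sum_kp_k=1$ and $p_0<1$. Then

$$1-|\rho(w)|^2\ge\sum_kp_k(1-|w|^k)\ge(1-p_0)(1-|w|).$$

The bound in Lemma 5 is therefore $O((1-|w|)^{-1/2})$, which is integrable on $\mathbb D$.

Finally, by (2) and (3), the fraction under the last integral in (5) equals

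$$\frac{L^2t^2(1-t)^{2L-2}}{|1-tw|^{2L}-(1-t)^{2L}}\,\frac{|1-w|^2}{|1-tw|^2}.$$

Multiplying (5) by $t^{2n-2}/((n-1)!)^2$ gives the theorem. ∎

## 4. The asymptotics

Put $\varepsilon=(1-t)/t$ and substitute $w=1-\varepsilon v$, where $v=x+iy$. Then

$$1-tw=(1-t)(1+v),\qquad1-|w|^2=\varepsilon(2x-\varepsilon|v|^2),$$

and Theorem 1 becomes

$$\operatorname{Var}I_L(r)=\frac{L^2\,t^{n-2}}{\pi\,(n-1)!\,(n-2)!\,(1-t)^n}\;J,\tag{6}$$

where

$$J=\int_{\varepsilon|v|^2<2x}(2x-\varepsilon|v|^2)^{n-2}\,h(v)\,dm(v),\qquad h(v)=\frac{|v|^2}{|1+v|^2\,(|1+v|^{2L}-1)}.\tag{7}$$

### Proof of Theorem 2

Substitute $x=a/(2L)$ and $y=b\sqrt{t/L}$, and abbreviate

$$q=b^2+\frac{a^2}{4Lt},\qquad s=a+tq.$$

Then $|v|^2=tq/L$, $|1+v|^2=1+s/L$ and $2x-\varepsilon|v|^2=(s-q)/L$. Hence

$$J=\frac{t^{3/2}}{2L^{n+1/2}}\iint_{s>q}\frac{(s-q)^{n-2}\,q}{(1+s/L)\big((1+s/L)^L-1\big)}\,da\,db.\tag{8}$$

On the domain of integration, $a>0$ and $s\ge\max(a,b^2)$. For $L\ge n+1$, the integrand is at most

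$$\frac{s^{n-1}}{(1+\frac s{n+1})^{n+1}-1}\le\frac{C_n}{1+s^2}\le\frac{C_n'}{(1+a+b^2)^2}.$$

This bound is independent of $L$ and $t$, and is integrable over $a>0$, $b\in\mathbb R$.

Take a sequence of parameters with $Lt\to\infty$ and $t\to\tau\in[0,1]$. Then $q\to b^2$ and $s-q\to p:=a-(1-\tau)b^2$. By dominated convergence, the integral in (8) tends to

$$\int_{\mathbb R}\int_0^\infty\frac{p^{n-2}b^2}{e^{p+b^2}-1}\,dp\,db=\sum_{k\ge1}\frac{(n-2)!}{k^{n-1}}\cdot\frac{\sqrt\pi}{2k^{3/2}}=\frac{\sqrt\pi}2\,(n-2)!\,\zeta(n+\tfrac12).$$

The limit does not depend on $\tau$. By compactness of $[0,1]$, it is the limit along every sequence with $Lt\to\infty$. Now (6) and (8) give the theorem. ∎

### Proof of Theorem 3

Here $L$ is fixed, $t\to1$ and $\varepsilon\sim1-t$. Let $H(v)=|v|^{2L}h(v)$. In the half-plane $x>0$ we have $|1+v|^2\ge1+|v|^2$, so $h$ is bounded on bounded subsets of it. Hence, in this half-plane,

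$$\lim_{v\to\infty}H(v)=1,\qquad0\le H(v)\le C_L\min(1,|v|^{2L}).\tag{9}$$

For (a) and (b), parametrise the disc in (7) by $v=2\varepsilon^{-1}ue^{i\phi}\cos\phi$, with $0<u<1$ and $|\phi|<\pi/2$. Then

$$2x-\varepsilon|v|^2=\varepsilon^{-1}(2\cos\phi)^2u(1-u),\qquad dm(v)=\varepsilon^{-2}(2\cos\phi)^2u\,du\,d\phi,$$

so

$$J=\varepsilon^{2L-n}\int_{-\pi/2}^{\pi/2}(2\cos\phi)^{2n-2L-2}\int_0^1u^{n-2L-1}(1-u)^{n-2}H(v)\,du\,d\phi.\tag{10}$$

We also need the beta integral

$$\int_{-\pi/2}^{\pi/2}(2\cos\phi)^p\,d\phi=2^pB\big(\tfrac12,\tfrac{p+1}2\big)=\frac{\pi\,\Gamma(p+1)}{\Gamma(\frac p2+1)^2},\qquad p\ge0.$$

**(a) $L<n/2$.** By (9) and dominated convergence in (10),

$$\varepsilon^{n-2L}J\longrightarrow\frac{\pi\,\Gamma(2n-2L-1)}{\Gamma(n-L)^2}\,B(n-2L,n-1)=\frac{\pi\,(n-2)!\,\Gamma(n-2L)}{\Gamma(n-L)^2}.$$

Insert this in (6) and apply the duplication formula to $\Gamma(n-2L)$.

**(b) $L=n/2$.** The range $u<\varepsilon$ contributes $O(1)$ to (10), because $H(v)\le C_L(2u/\varepsilon)^n$. In the remaining range put $u=\varepsilon^s$. This gives

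$$J=O(1)+\log\frac1\varepsilon\int_{-\pi/2}^{\pi/2}(2\cos\phi)^{n-2}\int_0^1(1-\varepsilon^s)^{n-2}H(2\varepsilon^{s-1}e^{i\phi}\cos\phi)\,ds\,d\phi.$$

By (9), the inner integrand is bounded and tends to $1$. Therefore

$$J\sim\frac{\pi\,(n-2)!}{\Gamma(\frac n2)^2}\log\frac1\varepsilon,$$

and (6) gives (b).

**(c) $L>n/2$.** As $\varepsilon\downarrow0$, both the domain and the integrand in (7) increase. By monotone convergence and the geometric series,

$$J\longrightarrow\int_{x>0}(2x)^{n-2}h(v)\,dm(v)=\sum_{k\ge1}T(Lk),\qquad T(M):=\int_{x>0}\frac{(2x)^{n-2}|v|^2}{|1+v|^{2M+2}}\,dm(v).$$

The limit is finite by (9), since $2L>n$. The substitution $y=(1+x)s$ separates the variables:

$$\begin{aligned}
T(M)&=2^{n-2}\int_0^\infty\!\!\int_{\mathbb R}\frac{x^n+x^{n-2}(1+x)^2s^2}{(1+x)^{2M+1}(1+s^2)^{M+1}}\,ds\,dx\\
&=2^{n-2}\Big[B(n+1,2M-n)\,B(\tfrac12,M+\tfrac12)+B(n-1,2M-n)\,B(\tfrac32,M-\tfrac12)\Big]\\
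&=2^{n-2}\sqrt\pi\,(n-2)!\,\frac{\Gamma(2M-n)\,\Gamma(M+\frac12)}{\Gamma(2M+1)\,\Gamma(M+1)}\,\big(n(n-1)+2M\big)\\
&=\frac{\sqrt\pi\,(n-2)!}4\,\frac{\Gamma(M-\frac n2)\,\Gamma(M-\frac{n-1}2)}{\Gamma(M+1)^2}\Big(M+\frac{n(n-1)}2\Big).
\end{aligned}$$

The last step applies the duplication formula to $\Gamma(2M-n)$ and $\Gamma(2M+1)$. Inserting this in (6) gives (c). ∎

## 5. Two remarks

**Other kernels.** Suppose a Gaussian analytic function on $\mathbb B$ has covariance $G(\langle z,z'\rangle)$, where $G$ is a nonconstant power series with nonnegative coefficients that converges in $\mathbb D$. The proof of (4) and (5) applies unchanged, with normalising factor $G(t)^{-1/2}$, with $\rho(w)=G(tw)/G(t)$ and with $\mu=\rho'(1)$. Thus (5) extends to several variables Kahane's formula for the variance of the number of zeros in a disc (see [K] and [KN, Appendix A]).

**The threshold $L=n/2$.** With $H$ replaced by $1$, the double integral in (10) equals

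$$\int_{\mathbb D}|1-w|^{-2L}(1-|w|^2)^{n-2}\,dm(w).$$

So $L<n/2$ is exactly the range in which the covariance kernel $(1-\langle\xi,\eta\rangle)^{-L}$ is square integrable on $S\times S$. For the corresponding observation when $n=1$, see [BN].

## References

Statement numbers and descriptions of proofs refer to the arXiv versions, where these are listed.

[B] J. Buckley, *Fluctuations in the zero set of the hyperbolic Gaussian analytic function*, Int. Math. Res. Not. (2015); arXiv:1307.6674.

[BF] J. Buckley and N. Feldheim, *The winding of stationary Gaussian processes*, Probab. Theory Related Fields 172 (2018); arXiv:1606.08208.

[BN] J. Buckley and A. Nishry, *Gaussian complex zeroes are not always normal: limit theorems on the disc*, arXiv:2104.12598.

[K] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.

[KN] A. Kiro and A. Nishry, *Fluctuations for zeros of Gaussian Taylor series*, arXiv:1911.13051.

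[MP] X. Massaneda and B. Pridhnani, *Volume fluctuations of random analytic varieties in the unit ball*, Indiana Univ. Math. J. 64 (2015), 1667–1695; arXiv:1402.1302.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[SZ] B. Shiffman and S. Zelditch, *Number variance of random zeros on complex manifolds*, Geom. Funct. Anal. 18 (2008), 1422–1475; arXiv:math/0608743.
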